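\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\td}{tr.deg.}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Aut}{Aut}

\title{The geometric mean of three matrices has no closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
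We show that the Karcher mean of three or more positive definite matrices is not a classical function of their entries, and we find the least number of variables that a special function must have in order to express it.
\end{abstract}

\maketitle

\centerline{CONTENTS}
\smallskip
\begin{itemize}
\item[1.] Introduction
\end{itemize}
\smallskip
\centerline{I. Exponential systems}
\smallskip
\begin{itemize}
\item[2.] Preliminaries
\item[3.] Some transcendence results
\item[4.] The criterion
\end{itemize}
\smallskip
\centerline{II. The mean of positive matrices}
\smallskip
\begin{itemize}
\item[5.] Differentiating the Karcher equation
\item[6.] Nondegeneracy
\item[7.] Proofs of Theorems 1.1, 1.2 and 1.3
\end{itemize}
\smallskip
\centerline{III. The mean in constant curvature}
\smallskip
\begin{itemize}
\item[8.] Proof of Theorem 1.4
\item[] References
\end{itemize}

\section{Introduction}

Let $\PP_n$ be the cone of real symmetric positive definite $n\times n$ matrices, with the invariant distance $\delta$ given by $\delta(A,B)^2=\tr\big((\log A^{-1}B)^2\big)$. Fix positive weights $\omega_1,\dots,\omega_m$ with sum $1$. The \emph{geometric mean}, or \emph{Karcher mean}, of $A_1,\dots,A_m\in\PP_n$ is the point $\Lambda\in\PP_n$ minimizing $\sum\omega_i\delta(\Lambda,A_i)^2$. It is the unique solution of
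\begin{equation}\label{karcher}
\sum_{i=1}^m\omega_i\log(\Lambda^{-1}A_i)=0,
\end{equation}
and it depends real analytically on the $A_i$. It is the Riemannian centre of mass of Cartan and Karcher \cite{KARCHER}, and was proposed as a matrix mean by Moakher \cite{MOAKHER} and Bhatia--Holbrook \cite{BH}. For its properties see \cite[Chapter 6]{BHATIA} and \cite{LL}.

For commuting matrices $\Lambda=\prod A_i^{\omega_i}$, and for two arbitrary matrices
$$
\Lambda=A_1^{1/2}\big(A_1^{-1/2}A_2A_1^{-1/2}\big)^{\omega_2}A_1^{1/2}.
$$
For three matrices no formula is known, even when $n=2$, and the mean is computed by iteration; see e.g. \cite{BI}. To our knowledge it has been an open question whether a formula exists. We answer this in the negative.

We allow formulas of a very general kind. Let $a_1,\dots,a_s$ be coordinates on $\C^s$, let $\partial_j=\partial/\partial a_j$, and put $K=\C(a_1,\dots,a_s)$. For a connected open set $U\subset\C^s$ let $\MM(U)$ be its field of meromorphic functions.

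\begin{definition*}
A \emph{tower of width $k$} is a finite chain $K=F_0\subset F_1\subset\dots\subset F_r$ of differential subfields of some $\MM(U)$, in which each step $F\subset F'$ is of one of the following types.
\begin{itemize}
\item[(a)] $F'$ is algebraic over $F$.
\item[(b)] $F'$ embeds over $F$ in a strongly normal extension of $F$, in the sense of Kolchin \cite{KOLCHIN}.
\item[(c)] $F'$ is generated over $F$ by the functions $f^{(\mu)}(u_1,\dots,u_k)$. Here $u_1,\dots,u_k\in F$ are holomorphic, $f$ is any holomorphic function near their image, and $f^{(\mu)}$ runs over $f$ and all its partial derivatives.
\end{itemize}
A real analytic function on a domain in $\R^s$ \emph{has a formula of width $k$} if it agrees, on some non-empty open subset, with an element of such a tower.
\end{definition*}

Steps of type (b) include exponentials, logarithms, quadratures, solutions of integrable linear differential systems, and abelian functions, in any number of variables. The functions with a formula of width $0$ therefore include the elementary functions, the Liouvillian functions, and the \emph{classical} functions of Umemura \cite{UMEMURA}. Eigenvalues, and real powers, logarithms and exponentials of matrices, are all available in width $0$.

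For the geometric mean, the $a_j$ are the entries of the $A_i$ on and above the diagonal.

\begin{thm}\label{main}
Let $n\ge2$ and $m\ge3$. Then no entry of $\Lambda(A_1,\dots,A_m)$ has a formula of width $0$. In particular, no entry is an elementary or Liouvillian function of the entries of the $A_i$.
\end{thm}

One might still hope to solve \eqref{karcher} with the help of one new special function, in the way that Lambert's function solves $xe^x=a$. Steps of type (c) allow for every such possibility, and Theorem \ref{main} is the first case of the following sharp statement. Put
$$
\nu(n,m)=(m-2)\Big(\frac{n(n+1)}2-1\Big)+n-1.
$$
This is the number of moduli of $(A_1,\dots,A_m)$ up to simultaneous congruence and separate scalings.

\begin{thm}\label{width}
Let $n\ge2$ and $m\ge3$. An entry of $\Lambda(A_1,\dots,A_m)$ has a formula of width $k$ if and only if $k\ge\nu(n,m)$.
\end{thm}

For example $\nu(2,m)=2m-3$. So the mean of three $2\times2$ matrices cannot be built from classical operations and analytic functions of two variables, and no finite list of special functions gives the mean of $2\times2$ matrices for all $m$. These are statements about $\Lambda$ as a function on an open set. We make no claim about its individual values.

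The proofs depend on the fact that \eqref{karcher} cannot be solved in stages. Write $M=(\det\Lambda)^{-1/n}\Lambda$. The factor removed here is elementary, since $\det\Lambda=\prod(\det A_i)^{\omega_i}$.

\begin{thm}\label{dich}
Let $n\ge2$ and $m\ge3$, and let $U$ be a small polydisc about a point of $\PP_n^m$. Let $F$ be a differential field with $K\subset F\subset\MM(U)$. Then the entries of $M$ and all their derivatives generate an extension of $F$ of transcendence degree $0$ or $m(n-1)$. For $F=K$ the degree is $m(n-1)$.
\end{thm}

The same method applies to the centre of mass on a sphere \cite{BF}, and hence, through unit quaternions, to the geodesic mean of rotations \cite{HTDL}. We use stereographic coordinates on the sphere and Poincar\'e ball coordinates on hyperbolic space. On the unit sphere we consider configurations lying in an open ball of radius $\pi/4$.

\begin{thm}\label{curv}
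Let $d\ge2$ and $m\ge3$. The coordinates of the weighted centre of mass of $m$ points of the $d$-sphere, or of hyperbolic $d$-space, lie in a tower of width $k$ if and only if
$$
k\ge\begin{cases} m(m-1)/2 & \text{for } m\le d+1,\\ md-d(d+1)/2 & \text{for } m\ge d+1.\end{cases}
$$
\end{thm}

The study of transcendental equations in finite terms begins with Liouville's work on Kepler's equation; see Ritt \cite{RITT} and Rosenlicht \cite{ROS69}. A recent result for a matrix optimization problem is the non-existence of a Liouvillian formula for the relative entropy of entanglement of two qubits \cite{REE}. Superpositions of algebraic functions and arbitrary analytic functions of fewer variables were considered by Ostrowski \cite{OSTROWSKI}, following Hilbert. His example satisfies no algebraic differential equation. That obstruction is not available here, as Theorem \ref{dich} shows.

Our main tool is the calculus of relative differentials by which Ax \cite{AX} proved the functional form of Schanuel's conjecture. A dichotomy like that of Theorem \ref{dich} is known in model theory as strong minimality. For its use in proving irreducibility and transcendence statements about automorphic functions, see Casale--Freitag--Nagloo \cite{CFN}.

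What is particular to our problem is a square matrix $\Xi$ of functions, built from the inverse Hessian of $\sum\omega_i\delta(\,\cdot\,,A_i)^2$. Part I shows that Theorem \ref{dich} follows from the non-vanishing of the matrix coefficients of $\Xi$. It also shows that a formula in few variables would force both $\Xi$ and the eigenvalues of the $M^{-1}A_i$, suitably normalized, to depend on few variables. Parts II and III compute $\Xi$ in two limits, where the points are very close together or very far apart.

\bigbreak
\centerline{I. Exponential systems}
\bigskip

In this part we prove a general criterion, Theorem \ref{criterion}, for the absence of a formula.

\section{Preliminaries}

\subsection{Relative differentials}

For fields $F\subset E$ of characteristic zero, $\Omega_{E/F}$ denotes the space of K\"ahler differentials. Elements of $E$ are algebraically independent over $F$ if and only if their differentials are linearly independent over $E$.

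\begin{lemma}[Ax \cite{AX}; see also Rosenlicht \cite{ROS76}]\label{axlemma}
Let $c_1,\dots,c_r\in F$ be linearly independent over $\Q$, let $u_1,\dots,u_r\in E^\times$, and let $v\in E$. If $\sum c_j\,du_j/u_j=dv$ in $\Omega_{E/F}$, then $du_1=\dots=du_r=dv=0$.
\end{lemma}

For $w\in(E^\times)^e$ we write $dw/w$ for the column with entries $dw_k/w_k$. A non-zero vector $c\in F^e$ can be written as $\sum c_j\alpha_j$, where the $c_j\in F$ are linearly independent over $\Q$ and the $\alpha_j\in\Z^e$ are non-zero. Applying Lemma \ref{axlemma} to the monomials $w^{\alpha_j}$ gives the following.

\begin{lemma}\label{monomial}
If $c\in F^e$ is non-zero and $c^T dw/w=dv$ for some $v\in E$, then $\alpha^Tdw/w=0$ for some non-zero $\alpha\in\Z^e$. \qed
\end{lemma}

A derivation $\partial$ of $E$ with $\partial F\subset F$ acts on $\Omega_{E/F}$ by the Lie derivative
$$
\LL_\partial(f\,dg)=(\partial f)\,dg+f\,d(\partial g).
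$$
If $\partial y=\partial w/w$, then
\begin{equation}\label{horizontal}
\LL_\partial(dy-dw/w)=d(\partial y-\partial w/w)=0.
\end{equation}

\subsection{Constants}

We write $E^\partial$ for the kernel of a derivation $\partial$ on $E$. A $\partial$-stable subfield $F$ of $E$ is linearly disjoint from $E^\partial$ over $F^\partial$; see \cite[Chapter II]{KOLCHIN}.

\begin{lemma}\label{fixed}
Let $F$ and $C_1$ be algebraically closed fields of characteristic zero, linearly disjoint over an algebraically closed subfield $C_0$. Let $E$ be an algebraic closure of $FC_1$. Let $G$ be the group of automorphisms of $E$ which map $F$ onto itself and fix $C_1$ pointwise. Then the fixed field of $G$ is $C_1$.
\end{lemma}

\begin{proof}
Let $x$ be fixed by $G$. Since $G$ contains the Galois group of $E/FC_1$, the element $x$ lies in $FC_1$, which is the fraction field of $R=F\otimes_{C_0}C_1$. Every element of $\Aut(F/C_0)$ extends to an element of $G$, and the fixed field of $\Aut(F/C_0)$ in $F$ is $C_0$. So the fixed elements of $R$ are those of $C_1$.

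The set $\{b\in R: bx\in R\}$ is a non-zero $F$-subspace stable under $\Aut(F/C_0)$. Expand its elements in a $C_0$-basis of $C_1$, and choose a non-zero one, $b$, with as few terms as possible and with one coefficient equal to $1$. By minimality $b$ is fixed. Hence $b$ and $bx$ both lie in $C_1$.
\end{proof}

\subsection{Strongly normal extensions}\label{sn}

We need just one property of a strongly normal extension $E$ of $F$; see \cite[Chapter VI]{KOLCHIN}. Let $\UU$ be a universal differential extension of $E$, with field of constants $\mathcal C$. Then there is a differential embedding $\sigma:E\to\UU$ over $F$ such that $E$ and $\sigma E$ are algebraically independent over $F$, and
$$
E\subset(\sigma E)\,\mathcal C.
$$

\section{Some transcendence results}

\begin{definition*}
An \emph{exponential system} of size $e\ge1$ consists of a field $L$ with $K\subset L\subset\MM(U)$, a non-constant column $y\in L^e$ of holomorphic functions such that all $w_k=\exp y_k$ lie in $L$, and an $e\times e$ matrix $\Xi$ over $L$. Writing $\eta=dy-dw/w$, we require the following.
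\begin{itemize}
\item[(E1)] The entries of $\eta$ span $\Omega_{L/K}$, and $dw/w=\Xi\eta$ in this space.
\item[(E2)] $\Xi y=0$, and $S\Xi$ is symmetric for some invertible symmetric matrix $S$ over $\C$.
\item[(E3)] $\beta^T\Xi\gamma\neq0$ in $L$ for all non-zero $\beta,\gamma\in\C^e$.
\end{itemize}
The \emph{rank} of the system is the rank, over $\MM(U)$, of the Jacobian matrix of the entries of $y$ and $\Xi$ with respect to $a_1,\dots,a_s$.
\end{definition*}

Fix such a system. Let $F\supset K$ be a field lying in a common extension with $L$. We call $F$ \emph{free} if $\td_FFL=e$. By (E1), this means that the entries of $\eta$ are linearly independent in $\Omega_{FL/F}$. In that case (E1) and (E3) give
\begin{equation}\label{nomonomial}
\alpha^Tdw/w=\alpha^T\Xi\eta\ne0\quad\text{in }\Omega_{FL/F}\qquad\text{for all non-zero }\alpha\in\Z^e.
\end{equation}

\begin{prop}\label{minimal}
Let $F$ be a differential field with $K\subset F\subset\MM(U)$. Then either $F$ is free or $L$ is algebraic over $F$. The field $K$ is free.
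\end{prop}

\begin{proof}
Put $E=\MM(U)$ and
$$
R=\{c\in E^e: c^T\eta=0\text{ in }\Omega_{E/F}\}.
$$
By \eqref{horizontal}, $R$ is stable under each $\partial_j$. So its basis in reduced echelon form consists of vectors in $\C^e$.

If $R=0$, then $F$ is free. Otherwise take a non-zero $c\in R\cap\C^e$. Then $c^Tdw/w=d(c^Ty)$, and Lemma \ref{monomial} gives a non-zero $\alpha\in\Z^e$ with $\alpha^Tdw/w=0$. By (E1), $\Xi^T\alpha\in R$. If $R\ne E^e$, there is a non-zero $\gamma\in\C^e$ orthogonal to $R$, and then $\alpha^T\Xi\gamma=0$, contrary to (E3). So $\eta=0$, and $L$ is algebraic over $F$ by (E1).

Finally, suppose that $L$ is algebraic over $K$. Then $\Omega_{L/\C}$ has basis $da_1,\dots,da_s$, and $dy_k=dw_k/w_k$ holds in it for each $k$. Lemma \ref{axlemma} then makes $y$ constant, which is excluded.
\end{proof}

The next proposition shows what happens when $L$ becomes algebraic after we adjoin first integrals of a vector field.

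\begin{prop}\label{integrals}
Let $\UU$ be an algebraically closed differential extension of the differential field generated by $L$. Let $F\subset\UU$ be a free differential subfield, and let $\partial\in\sum_jF\partial_j$. If $L$ is algebraic over $F\,\UU^\partial$, then $\partial y=0$ and $\partial\Xi=0$.
\end{prop}

\begin{proof}
We may take $F$ algebraically closed. The fields $C_1=\UU^\partial$ and $C_0=F^\partial$ are then algebraically closed, and $F$ and $C_1$ are linearly disjoint over $C_0$. Let $E\subset\UU$ and $G$ be as in Lemma \ref{fixed}. The field $E$ is stable under $\partial$ and contains $L$.

Choose a transcendence basis $(t_\lambda)$ of $C_1$ over $C_0$. The $dt_\lambda$ form a basis of $\Omega_{E/F}$, and both $\LL_\partial$ and $G$ act on a form through its coefficients in this basis. By Lemma \ref{fixed}, a form is killed by $\LL_\partial$ if and only if it is fixed by $G$, since each condition says that its coefficients lie in $C_1$.

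In particular $G$ fixes $\eta$, by \eqref{horizontal}. For $\sigma\in G$ and each $k$, this says that
$$
d(\sigma y_k-y_k)=\frac{d(\sigma w_k/w_k)}{\sigma w_k/w_k}.
$$
Both sides vanish by Lemma \ref{axlemma}. So $G$ fixes $dy$ and $dw/w$ separately, and therefore $\LL_\partial$ kills them both.

From $\LL_\partial\,dy=0$ we get $f:=\partial y\in F^e$. Applying $\LL_\partial$ to $dw/w=\Xi\eta$ gives $(\partial\Xi)\eta=0$. As $F$ is free, $\partial\Xi=0$.

It remains to show that $f=0$. Differentiating $\Xi y=0$ gives $\Xi f=0$. By the symmetry in (E2),
$$
(Sf)^Tdw/w=f^TS\Xi\eta=(S\Xi f)^T\eta=0.
$$
If $f\neq0$, then Lemma \ref{monomial} contradicts \eqref{nomonomial}.
\end{proof}

\section{The criterion}

\begin{thm}\label{criterion}
Let $(L,y,\Xi)$ be an exponential system in $\MM(U)$ of rank greater than $k$. Then every field of a tower of width $k$ in $\MM(U)$ is free. In particular, such a field is algebraically independent from $L$ over $K$, and none of $w_1,\dots,w_e$ is algebraic over it.
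\end{thm}

\begin{proof}
The field $K$ is free. Suppose that $F\subset F'$ is a step in which $F$ is free and $F'$ is not. By Proposition \ref{minimal}, $L$ is algebraic over $F'$. So the step is not of type (a).

Suppose that it is of type (b). Embed $F'$ in a strongly normal extension $E$ of $F$, and take $\UU$ and $\sigma$ as in \S\ref{sn}. The embedding extends to a differential embedding of the algebraic extension $F'L$ into $\UU$. Since $\sigma E$ is algebraically independent from $E$ over $F$, it is free. On the other hand, $L$ is algebraic over $(\sigma E)\,\mathcal C$. Proposition \ref{integrals}, applied to $\sigma E$ and each $\partial_j$, shows that $y$ is constant. This is a contradiction.

Suppose that the step is of type (c), with arguments $u_1,\dots,u_k\in F$. The derivations $\partial\in\sum_jF\partial_j$ which kill all of $u_1,\dots,u_k$ form an $F$-space of dimension at least $s-k$. Each such $\partial$ kills the generators $f^{(\mu)}(u_1,\dots,u_k)$ of $F'$. So Proposition \ref{integrals} applies, with $\UU$ an algebraic closure of $\MM(U)$, and $\partial$ kills $y$ and $\Xi$. The rank of the system is then at most $k$, again a contradiction.

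The last sentence of the theorem follows from $\td_KL=e$ and \eqref{nomonomial}.
\end{proof}

\bigbreak
\centerline{II. The mean of positive matrices}
\bigskip

In this part $n\ge2$ and $m\ge3$. We attach to \eqref{karcher} an exponential system of size $m(n-1)$ and rank at least $\nu(n,m)$.

\section{Differentiating the Karcher equation}

\subsection{Setup}

Put $B_i=(\det A_i)^{-1/n}A_i$. By \eqref{karcher}, $M$ is the mean of $B_1,\dots,B_m$. Let $\YY$ be the real vector space of $m$-tuples $Y$ of traceless symmetric matrices with $\sum\omega_iY_i=0$. The formula
$$
B_i=M^{1/2}\exp(Y_i)M^{1/2}
$$
gives a real analytic isomorphism between tuples $B$ and pairs $(M,Y)$, where $M\in\PP_n$ has determinant $1$ and $Y\in\YY$. In particular $A\mapsto Y$ is a submersion.

Let $\YY^\circ\subset\YY$ be the set where each $Y_i$ has distinct eigenvalues. Symmetric matrices with a repeated eigenvalue have codimension $2$, and each projection $Y\mapsto Y_i$ is onto the traceless symmetric matrices. So $\YY^\circ$ is open, dense and connected. A tower remains a tower when $U$ is shrunk. We may therefore take $U$ to be a small polydisc about a real point lying over $\YY^\circ$.

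Let $w_{i1}>\dots>w_{in}$ be the eigenvalues of $C_i=M^{-1}B_i$, let $E_{ik}$ be its spectral projections, and put $y_{ik}=\log w_{ik}$. These extend holomorphically to $U$. Let $L$ be the field generated over $K$ by the entries of $M$ and of the $B_i$, together with all the $y_{ik}$ and $w_{ik}$. The $E_{ik}$ have entries in $L$, and \eqref{karcher} reads
\begin{equation}\label{balance}
\sum_i\omega_iX_i=0,\qquad X_i=\sum_ky_{ik}E_{ik}.
\end{equation}

Let $\fa\subset\C^n$ be the space of vectors with coordinate sum zero. Give $\fa^m$ the standard bilinear form $\langle\ ,\ \rangle$, and let $\omega$ be the operator on $\fa^m$ which multiplies the $i$-th block by $\omega_i$. Let $\fp$ be the space of traceless matrices $Z$ over $L$ such that $MZ$ is symmetric, with the form $\tr(ZZ')$. Define $P:\fa^m\otimes L\to\fp$, its adjoint $P^*$, and $H:\fp\to\fp$ by
$$
P\beta=\sum_{i,k}\beta_{ik}E_{ik},\qquad (P^*Z)_{ik}=\tr(E_{ik}Z),
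$$
$$
HZ=\sum_i\omega_i\sum_{k,l}\varphi(y_{ik}-y_{il})\,E_{ik}ZE_{il}.
$$
Here $\varphi(t)=(t/2)\coth(t/2)$. Thus $\varphi(0)=1$, and for $k\ne l$
$$
\varphi(y_{ik}-y_{il})=\frac{y_{ik}-y_{il}}2\cdot\frac{w_{ik}+w_{il}}{w_{ik}-w_{il}}\in L.
$$
The operator $H$ is the familiar Hessian of $\frac12\sum\omega_i\delta(\,\cdot\,,B_i)^2$. It is self-adjoint, and it is positive definite at real points because $\varphi\ge1$ on $\R$. So we may define the self-adjoint operator
$$
\Theta=P^*H^{-1}P\quad\text{on }\fa^m\otimes L.
$$

\subsection{The linearized equation}

\begin{lemma}\label{linear}
Let $\theta$ be a derivation of $L$ over $K$, and put $Z=M^{-1}\theta M$ and $\eta(\theta)=\theta y-\theta w/w$. Then
$$
\theta w/w=-P^*Z,\qquad HZ=P\omega\,\eta(\theta).
$$
Moreover, $L$ is stable under $\partial_1,\dots,\partial_s$.
\end{lemma}

\begin{proof}
We have $Z\in\fp$, as $\det M=1$. The $B_i$ are algebraic over $K$, so $\theta B_i=0$ and $\theta C_i=-ZC_i$. Fix $i$ and drop it from the notation. Then
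$$
\theta w_k=\tr(E_k\,\theta C)=-w_k\tr(E_kZ),
$$
which is the first formula. Similarly $E_k(\theta X)E_k=(\theta y_k)E_k$. Differentiating $XC=CX$ gives, for $k\ne l$,
$$
E_k(\theta X)E_l=-\frac{(y_k-y_l)\,w_l}{w_k-w_l}\,E_kZE_l=\Big(\frac{y_k-y_l}2-\varphi(y_k-y_l)\Big)E_kZE_l.
$$
Since $E_kZE_k=-(\theta w_k/w_k)E_k$, these combine to give
$$
\theta X=\sum_k\Big(\theta y_k-\frac{\theta w_k}{w_k}\Big)E_k-\sum_{k,l}\varphi(y_k-y_l)E_kZE_l+\frac12[X,Z].
$$
Now multiply by $\omega_i$ and sum over $i$. By \eqref{balance}, the left side and the commutators both sum to zero. This leaves the second formula.

Finally, repeat the computation with $\partial_j$ in place of $\theta$. Now $\partial_jy-\partial_jw/w=0$, while $\partial_jC_i$ has the extra term $M^{-1}\partial_jB_i$, whose entries lie in $L$. We find that $H(M^{-1}\partial_jM)$ has entries in $L$. Hence so do $\partial_jM$, $\partial_jw$ and $\partial_jy$.
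\end{proof}

Use the entries with $k<n$ as coordinates on $\fa^m$, so that $e=m(n-1)$, and let $\Xi$ be the matrix of $-\Theta\omega$. Lemma \ref{linear} gives (E1). Equation \eqref{balance} says that $P\omega y=0$, so $\Xi y=0$. If $S$ is the matrix of the form $\langle\beta,\omega\gamma\rangle$, then $S\Xi$ is the matrix of the symmetric form $-\langle\omega\beta,\Theta\omega\gamma\rangle$. This gives (E2).

\section{Nondegeneracy}

At a real point, conjugation by $M^{1/2}$ carries $X_i$ to $Y_i$ and $\fp$ to the traceless symmetric matrices. So $y$ and $\Theta$ depend only on $Y$, and they are real analytic on the whole connected set $\YY^\circ$. We may therefore study them anywhere on $\YY^\circ$, taking $M$ to be the identity. Our first lemma is condition (E3).

\begin{lemma}\label{coeff}
If $\beta,\gamma\in\fa^m$ are non-zero, then $\langle\beta,\Theta\gamma\rangle$ does not vanish identically.
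\end{lemma}

\begin{proof}
Suppose that it does. Fix a traceless diagonal matrix $\Delta$ with strictly decreasing entries, two indices $j\ne l$, and matrices $g_h\in O(n)$ for the remaining indices $h$. For $t>0$ and small $\epsilon>0$ take
$$
Y_j=t\Delta,\qquad Y_h=\epsilon\,g_h\Delta g_h^T\quad(h\ne j,l),
$$
with $Y_l$ determined by $\sum\omega_iY_i=0$. This is a point of $\YY^\circ$.

Let $\epsilon\to0$. Then $Y_l$ tends to a negative multiple of $\Delta$. The limit of $H$ fixes diagonal matrices, and multiplies each off-diagonal entry by a factor which tends to infinity with $t$. So when we next let $t\to\infty$, the operator $H^{-1}$ tends to the projection onto the diagonal.

For $b\in\fa$, write $b^\dagger$ for $b$ in reverse order, and $g*b$ for the diagonal of $g\diag(b)g^T$. In the limit we obtain
\begin{equation}\label{limit}
\Big\langle\,\beta_j+\beta_l^\dagger+\sum_{h\ne j,l}g_h*\beta_h\ ,\ \ \gamma_j+\gamma_l^\dagger+\sum_{h\ne j,l}g_h*\gamma_h\Big\rangle=0.
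\end{equation}
This holds for all choices of $j$, $l$ and the $g_h$.

We first claim that, for each $i$, either $\beta_i=0$ or $\gamma_i=0$. As $m\ge3$, we can choose $j,l$ different from $i$. Let $g_i$ be the rotation by an angle $\vartheta$ in the coordinate plane $(p,q)$. With $\mathbf e_p$ the standard basis vectors,
$$
g_i*\beta_i=\beta_i-\sin^2\vartheta\,(\beta_{ip}-\beta_{iq})(\mathbf e_p-\mathbf e_q),
$$
and likewise for $\gamma_i$. So \eqref{limit} is a polynomial identity in $\sin^2\vartheta$, and its quadratic coefficient gives
$$
(\beta_{ip}-\beta_{iq})(\gamma_{ip}-\gamma_{iq})=0\qquad\text{for all }p,q.
$$
If $\beta_i\neq0$, its entries are not all equal, so the graph joining $p$ to $q$ when $\beta_{ip}\ne\beta_{iq}$ is connected. The entries of $\gamma_i$ are then all equal, and hence zero. This proves the claim.

Now choose $i,j$ with $\beta_i\ne0$ and $\gamma_j\ne0$. By the claim, $i\ne j$ and $\gamma_i=\beta_j=0$. Let $l$ be a third index. One of $\beta_l,\gamma_l$ vanishes. Since $\Theta$ is self-adjoint we may interchange $(\beta,i)$ with $(\gamma,j)$, and so assume that $\gamma_l=0$.

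Take all the $g_h$ to be permutation matrices. The second vector in \eqref{limit} is
$$
c=\gamma_j+\sum_{h\ne i,j,l}g_h*\gamma_h.
$$
Its average over all choices of these $g_h$ is $\gamma_j$, so we can fix them with $c\ne0$. By \eqref{limit}, $\langle g_i*\beta_i,c\rangle$ does not depend on the permutation $g_i$. Choose $p,q$ with $c_p\ne c_q$, and choose $g_i$ so that $g_i*\beta_i$ has different entries at $p$ and $q$. Composing $g_i$ with the transposition of $p$ and $q$ changes $\langle g_i*\beta_i,c\rangle$, which is a contradiction.
\end{proof}

\begin{lemma}\label{rank}
The exponential system $(L,y,\Xi)$ has rank at least $\nu(n,m)$.
\end{lemma}

\begin{proof}
It suffices to find one point of $\YY^\circ$ at which $Y\mapsto(y,\Theta)$ has rank at least $\nu(n,m)$. For $t>0$, its rank at $tY$ equals the rank at $Y$ of
$$
\Psi_t(Y)=\big(y(Y),\Theta(tY)\big).
$$
The operator $P$ is unchanged by this scaling, while $H$ extends analytically to $t=0$, where it is the identity. So $\Psi_t$ extends analytically to $\Psi_0=(y,P^*P)$, and it is enough to treat $\Psi_0$.

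The operator $P^*P$ determines all the numbers $\tr(E_{1k}E_{il})$. After an orthogonal conjugation which makes $Y_1$ diagonal with decreasing entries, these are the squares of the coordinates of the unit eigenvectors of $Y_i$. Together with $y$, they leave finitely many possibilities for $Y$. So each fibre of $\Psi_0$ is a finite union of $O(n)$-orbits. By the constant rank theorem, the maximal rank of $\Psi_0$ is at least
$$
\dim\YY-\dim O(n)=(m-1)\Big(\frac{n(n+1)}2-1\Big)-\frac{n(n-1)}2=\nu(n,m).\qedhere
$$
\end{proof}

\section{Proofs of Theorems 1.1, 1.2 and 1.3}

\begin{proof}[Proof of Theorem \ref{dich}]
Shrink $U$ as in \S5, and let $F'$ be the differential field generated over $F$ by the entries of $M$. By Lemma \ref{linear}, $F'\subset FL$. The $w_{ik}$ are algebraic over $F'$, so $F'$ is not free, by \eqref{nomonomial}. Proposition \ref{minimal} shows that $L$ is algebraic over $F'$. Thus $\td_FF'=\td_FFL$, and the theorem follows from Proposition \ref{minimal} applied to $F$.
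\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{width}]
Suppose that the entry $\Lambda_{pq}$ lies in a tower of width $k<\nu(n,m)$. Shrink $U$ as in \S5. Adjoining $\prod(\det A_i)^{\omega_i/n}$ is one more step of type (b), after which the tower contains $M_{pq}$. Since $M_{pq}\in L$, Theorem \ref{criterion} and Lemma \ref{rank} show that $M_{pq}$ is algebraic over $K$. By analytic continuation it is an algebraic function on all of $\PP_n^m$.

For $g\in{\rm SL}_n(\R)$ we have
$$
M(gA_1g^T,\dots,gA_mg^T)=g\,M(A_1,\dots,A_m)\,g^T.
$$
The group ${\rm SL}_n(\R)$ acts irreducibly on symmetric matrices, so the linear forms $N\mapsto(gNg^T)_{pq}$ span their dual space. Hence every entry of $M$ is algebraic over $K$, which contradicts Theorem \ref{dich}. This proves the lower bound in Theorem \ref{width}. As $\nu(n,m)\ge3$, it also proves Theorem \ref{main}.

For the upper bound, work near a point where $B_1^{-1}B_2$ has distinct eigenvalues. There is a matrix $g$, algebraic over $K$, such that $gB_1g^T$ is the identity and $gB_2g^T$ is diagonal. All the $gB_ig^T$ have determinant $1$. So the tuple is described locally by $n-1$ entries of the second matrix and $n(n+1)/2-1$ entries of each later one, which is $\nu(n,m)$ entries in all. Each entry of $gMg^T$ is an analytic function of these, and so is obtained by a step of type (c). This gives a formula of width $\nu(n,m)$ for $M$, and hence for $\Lambda$.
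\end{proof}

\begin{remark}
The lower bound also holds for complex Hermitian matrices, with the real and imaginary parts of the entries as coordinates. In \S5 one takes $\fp$ to be the space of all traceless matrices, and the computation is unchanged. Lemmas \ref{coeff} and \ref{rank} follow by restriction to real symmetric $Y$. So the Hermitian mean lies in no tower of width less than $\nu(n,m)$. We do not claim that this bound is sharp.
\end{remark}

\bigbreak
\centerline{III. The mean in constant curvature}
\bigskip

In this part we apply Theorem \ref{criterion} to spheres and hyperbolic spaces.

\section{Proof of Theorem 1.4}

\subsection{The exponential system}

Both spaces lie in a quadric $(x,x)=1$ in $\R^{d+1}$. The form is positive definite for the sphere, and has signature $(1,d)$ for hyperbolic space. Let $x$ be the centre of mass of $p_1,\dots,p_m$, and let $Y_i$ be the tangent vector at $x$ pointing to $p_i$, with length the distance to $p_i$. Then $\sum\omega_iY_i=0$; see \cite{KARCHER}.

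Using a local orthonormal frame, regard $Y$ as a point of the space $\YY$ of $m$-tuples in $\R^d$ satisfying this relation. The map $p\mapsto Y$ is a submersion. The set $\YY^\circ$ where all $Y_i\ne0$ is connected, because $d\ge2$. So is its subset where all $|Y_i|<\pi/2$, which contains the spherical configurations under consideration. We take $U$ to be a small polydisc about a real point lying over $\YY^\circ$.

Put $t=1$ in the hyperbolic case and $t=\sqrt{-1}$ in the spherical case. Set $y_i=t|Y_i|$, $w_i=\exp y_i$ and $u_i=Y_i/y_i$. In both cases
$$
p_i=\cosh(y_i)\,x+\sinh(y_i)\,u_i,\qquad\sum\omega_iy_iu_i=0.
$$
The $u_i$ are unit vectors for the form $\langle\ ,\ \rangle=-(\ ,\ )$ on the complexified tangent space. Let $L=K(x,y,w)$. Hyperbolic functions of $y_i$ are to be read as rational functions of $w_i$, so the $u_i$ are defined over $L$.

Let $\theta$ be a derivation of $L$ over $K$, and put $Z=\theta x$. From $\theta p_i=0$ we find that $\theta w_i/w_i=-\langle u_i,Z\rangle$, and that the tangential part of $\theta u_i$ is $-\coth(y_i)\big(Z-\langle u_i,Z\rangle u_i\big)$. Define
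$$
P\beta=\sum_i\beta_iu_i,\qquad
HZ=\sum_i\omega_i\Big(\langle u_i,Z\rangle u_i+y_i\coth(y_i)\big(Z-\langle u_i,Z\rangle u_i\big)\Big).
$$
The tangential part of $\theta\big(\sum\omega_iy_iu_i\big)=0$ is then $HZ=P\omega\,\eta(\theta)$. At real points $y_i\coth y_i>0$, so $H$ is invertible. As in \S5, conditions (E1) and (E2) hold with $e=m$, $\Theta=P^*H^{-1}P$, $\Xi=-\Theta\omega$ and $S=\omega$.

\subsection{Nondegeneracy}

The same formulas, with $y_i=t|Y_i|$ and the unit vectors $Y_i/|Y_i|\in\R^d$, define a matrix $\Theta(t;Y)$ for other values of $t$. It is holomorphic in $t$ near $0$, and $\Theta(ct;Y)=\Theta(t;cY)$ for $c>0$.

Suppose that $\beta^T\Theta\gamma=0$ identically, with $\beta,\gamma\in\C^m$ non-zero. In the spherical case the identity then holds for small imaginary $t$, and hence for small real $t$. So we may assume that we are in the hyperbolic case.

Take the limit used in Lemma \ref{coeff}. That is, let $Y_h\to0$ for $h\neq j,l$, at fixed angles $\vartheta_h$ to $Y_j$, and then let $|Y_j|\to\infty$. The operator $H^{-1}$ tends to the projection onto the line through $Y_j$, and we obtain
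$$
\Big(\beta_j-\beta_l+\sum_{h\ne j,l}\beta_h\cos\vartheta_h\Big)\Big(\gamma_j-\gamma_l+\sum_{h\ne j,l}\gamma_h\cos\vartheta_h\Big)=0
$$
for all angles $\vartheta_h$. One factor vanishes identically, so $\beta$ or $\gamma$ is a multiple of $\mathbf e_j+\mathbf e_l$. This can happen for at most two pairs $\{j,l\}$, whereas there are at least three. This proves (E3).

As in Lemma \ref{rank}, letting $t\to0$ shows that the rank of the system is at least the maximal rank of the map $Y\mapsto\big((|Y_i|)_i,P^*P\big)$. This map records the lengths of the $Y_i$ and the angles between them, so its fibres are the $O(d)$-orbits. Its maximal rank is therefore the dimension of $(\R^d)^{m-1}/O(d)$. This is the number displayed in Theorem \ref{curv}; call it $\nu'$.

\subsection{Conclusion}

If a tower contains the coordinates of $x$, then the $w_i$ are algebraic over its top field, since $\cosh y_i=(p_i,x)$. By Theorem \ref{criterion}, its width is at least $\nu'$.

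Conversely, near a general configuration, Gram--Schmidt orthogonalization of $p_1,p_2,\dots$ gives an isometry with entries algebraic over $K$. It moves the configuration to a normal form described by $\nu'$ of its coordinates. The centre of mass of the normal form is an analytic function of these, and applying the inverse isometry gives a tower of width $\nu'$ containing the coordinates of $x$. \qed

\end{document}
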